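\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\oka}{\overline{\kappa}}
\newcommand{\oet}{\overline{\eta}}
\newcommand{\obe}{\overline{\beta}}
\newcommand{\step}[1]{\underline{\emph{#1}}:}

\title{A short proof of the asymptotic formulas for high-energy\\ solitary waves in FPU-type chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann and Matthies showed that a single ODE determines the profiles and the speed of high-energy solitary waves in an FPU-type chain with singular potential. We give a short, self-contained proof of their theorem, with the same hypotheses and error bounds. The energy integral shows that the tip of the wave is the ODE solution composed with a change of variable close to the identity. This replaces the Gronwall and fixed-point arguments of the earlier proofs.
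\end{abstract}

\noindent{\it Keywords}: lattice waves, high-energy limit, asymptotic analysis, energy integral

\section{Introduction}

Solitary waves transport energy through a nonlinear lattice without changing their shape. In a Fermi--Pasta--Ulam (FPU) chain with interaction potential $\Phi$, a wave of speed $\sqrt\sigma>0$ is described by a distance profile $R$ and a velocity profile $V$ which solve
\begin{equation}\label{eq:tw}
\begin{aligned}
R'(x)&=V(x+\half)-V(x-\half),\\
\sigma V'(x)&=\Phi'\big(R(x+\half)\big)-\Phi'\big(R(x-\half)\big)
\end{aligned}
\end{equation}
on the real line. Solutions exist for large classes of potentials \cite{FW94,Her10}, but their shape is understood mainly in integrable cases and in limiting regimes. One such regime consists of near-sonic waves, which resemble KdV solitons \cite{FP99}.

At the opposite end lie fast waves in chains with a singular potential. Friesecke and Matthies \cite{FM02} and Treschev \cite{Tre04} proved that these approach a sequence of hard-sphere collisions. Herrmann and Matthies \cite{HM15} resolved the collisions by means of an ODE and obtained precise formulas for $R$, $V$, and $\sigma$. Their result led to uniqueness and stability theorems \cite{HM17,HM19} and has a counterpart for exponentially growing forces \cite{Her17}. The leading order limit is also known for interactions of infinite range \cite{HMM26}. The purpose of this note is to give a simpler proof of the main result of \cite{HM15}.

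\subsection{The high-energy limit}

We adopt the setting of \cite{HM15}. The potential is
\[
\Phi(r)=\frac{(1-r)^{-m}-mr-1}{m(m+1)},\qquad\text{so that}\qquad
\Phi'(r)=\frac{(1-r)^{-m-1}-1}{m+1},
\]
where $r<1$ and $m>1$ is a real number.

\begin{assumption}[family of waves]\label{ass}
For each $0<\delta<1$, the triple $(V_\delta,R_\delta,\sigma_\delta)$ solves \eqref{eq:tw} with $\sigma_\delta>0$. Both profiles lie in $\mathsf L^2(\Rset)\cap\mathsf{BC}^1(\Rset)$ and are even, nonnegative, and nonincreasing on $[0,\infty)$. Furthermore,
\[
\|V_\delta\|_2=1-\delta,\qquad R_\delta<1,\qquad
\int_\Rset\Phi(R_\delta)\dd x\to\infty\quad\text{as }\delta\to0 .
\]
\end{assumption}

The distance to the singularity and the width of a collision are measured by
\[
\eps=\eps_\delta:=1-R_\delta(0),\qquad \mu=\mu_\delta:=\sqrt{\sigma_\delta\,\eps_\delta^{m+2}} .
\]
The \emph{tip}, \emph{transition}, and \emph{foot scalings} of the profiles are, respectively,
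\[
S_\delta(y):=\frac{1-\eps-R_\delta(\mu y)}{\eps},\qquad
W_\delta(y):=\frac\mu\eps V_\delta(-\half+\mu y),\qquad
T_\delta(y):=\frac{R_\delta(-1+\mu y)}{\eps}.
\]

\subsection{Statement of the result and earlier proofs}

Let $S_0$ be the solution of
\begin{equation}\label{eq:ode}
S_0''=\frac{2}{m+1}\,(1+S_0)^{-m-1},\qquad S_0(0)=S_0'(0)=0 .
\end{equation}
We use the constants
\[
\omu:=\frac{2}{\sqrt{m(m+1)}},\quad
\oka:=\int_0^\infty yS_0''\dd y,\quad
\oet:=\int_0^\infty S_0S_0''\dd y,\quad
\obe:=1+\frac{\oet}{\omu}
\]
and the functions
\[
T_0(y):=\half\big(S_0(y)+\omu y+\oka\big),\qquad W_0(y):=T_0'(y)=\half\big(S_0'(y)+\omu\big).
\]
The approximate profiles of width $\nu>0$ are
\begin{align*}
\hat R_{\eps,\nu}(x)&:=\begin{cases}
1-\eps-\eps\,S_0(x/\nu)&\text{for }|x|<\frac12,\\
\eps\,T_0\big((1-|x|)/\nu\big)&\text{for }\frac12\le|x|<\frac32,\\
0&\text{otherwise},\end{cases}\\
\hat V_{\eps,\nu}(x)&:=\begin{cases}
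(\eps/\nu)\,W_0\big((\frac12-|x|)/\nu\big)&\text{for }|x|<1,\\
0&\text{otherwise},\end{cases}
\end{align*}
and the predicted parameters are
\[
\hat\mu:=\frac{\omu\,\eps}{1+\eps(\oka-1)},\qquad \hat\sigma:=\eps^{-m-2}\hat\mu^2 .
\]

\begin{theorem}[main result of Herrmann and Matthies]\label{thm:main}
Under Assumption \ref{ass}, the following statements hold as $\delta\to0$.
\begin{enumerate}
\item[(i)] Uniformly for $|y|\le1/(2\mu)$ we have
\begin{align*}
|S_\delta^{(k)}-S_0^{(k)}|+|T_\delta^{(k)}-T_0^{(k)}|&=O(\eps^{m-1+k})&&\text{for }k=0,1,2,\\
|W_\delta^{(k)}-W_0^{(k)}|&=O(\eps^{m+k})&&\text{for }k=0,1 .
\end{align*}
\item[(ii)] The parameters satisfy
\[
\mu=\hat\mu+O(\eps^{m+1}),\qquad
(1-\delta)^2=\big(1+\eps(\oka-1)\big)\big(1-\eps\obe\big)+O(\eps^m),
\]
and with $\gamma:=(1-1/m)\obe>0$ we have
\[
\eps/\delta\to1/\gamma,\qquad \mu/\delta\to\omu/\gamma,\qquad \delta^m\sigma_\delta\to\omu^2\gamma^m .
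\]
\item[(iii)] Uniformly for $q\in[1,\infty]$ we have
\[
\|R_\delta-\hat R_{\eps,\hat\mu}\|_q+\|V_\delta-\hat V_{\eps,\hat\mu}\|_q+\eps^m|\sigma_\delta-\hat\sigma|=O(\eps^m)=O(\delta^m).
\]
\end{enumerate}
\end{theorem}

In the numbering of the arXiv version of \cite{HM15}, part (iii) is the global approximation result, Theorem 16. Part (i) collects the estimates of Theorems 7, 9, and 15, and part (ii) contains Lemmas 11 and 12.

The proof in \cite{HM15} starts with a localization theorem and preliminary bounds for $\mu$. It compares $S_\delta$ with $S_0$ on bounded intervals, deduces linear growth of $S_\delta$, and extends the comparison by a weighted Gronwall argument. The transition and foot regions are then attached by matching. The paper \cite{Her17} follows the same plan.

In \cite{HM19}, Herrmann and Matthies observed that the convolution form of \eqref{eq:tw} makes the matching unnecessary and yields the speed law at $x=0$. We take this idea from them. They control the error by a nonlocal fixed-point argument near an approximate solution. This gives existence and local uniqueness as well, for a wider class of potentials, but a given family must then be identified with the constructed one.

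Our contribution is the error estimate in Theorem \ref{thm:tip}. We apply the classical method of solving a one-dimensional equation of motion by its energy integral to the lattice wave itself. The neighboring springs change the kinetic energy only by a \emph{relative} amount $O(\eps^m)$, even near the turning point. The wave therefore runs through the ODE orbit at almost the correct rate. The unknown $\sigma$ cancels in this comparison, so no preliminary bound for it is needed. The argument also needs no localization theorem, Gronwall lemma, or linearized equation.

We prove this estimate in \S\ref{sec:tip}. In \S\ref{sec:further} we convert it into one uniform bound for the force and read off all parts of Theorem \ref{thm:main}.

\subsection{Preliminaries}

We drop the index $\delta$ from $R$, $V$, and $\sigma$. The positive constants $c$ and $C$ depend only on $m$ and may change from line to line. The averaging operator
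\[
(Af)(x):=\int_{x-1/2}^{x+1/2}f(z)\dd z
\]
is symmetric on $\mathsf L^2$ and does not increase the $\mathsf L^2$ or the $\mathsf L^\infty$ norm. Since $\Phi''(r)=(1-r)^{-m-2}$, we have $0\le\Phi'(R)\le\eps^{-m-2}R$, so the \emph{force} $F:=\Phi'(R)/\sigma$ lies in $\mathsf L^2$. By \eqref{eq:tw}, the $\mathsf L^2$ functions $V-AF$ and $R-AV$ are constant. Hence
\begin{equation}\label{eq:int}
V=AF,\qquad R=AV=A^2F .
\end{equation}
It follows that $\int\Phi(R)\dd x\le\eps^{-m-2}\|R\|_2^2\le\eps^{-m-2}$, and therefore $\eps\to0$ as $\delta\to0$. In all proofs we suppose that $\eps$ is sufficiently small.

Since $V$ is even, the Cauchy--Schwarz inequality gives $R(\half)=\int_0^1V\dd x\le1/\sqrt2$. Thus
\begin{equation}\label{eq:outer}
R(x)\le1/\sqrt2\quad\text{and}\quad 0\le\Phi'\big(R(x)\big)\le CR(x)\qquad\text{for }|x|\ge\half .
\end{equation}

\section{Main estimate for the tip of $R$}\label{sec:tip}

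We first record the properties of the ODE solution and then compare it with the wave.

\subsection{The limit problem}

\begin{lemma}[properties of the limit profile]\label{lem:ode}
The function $Y:=1+S_0$ is defined on $\Rset$, is even and strictly convex, and satisfies
\begin{equation}\label{eq:Y}
(Y')^2=\omu^2(1-Y^{-m}),\qquad c(1+|y|)\le Y(y)\le1+\omu|y| .
\end{equation}
The constants $\oka$ and $\oet$ are finite, and
\begin{equation}\label{eq:T}
0\le T_0^{(k)}(-y)\le Cy^{1-m-k}\qquad\text{for }y>0,\quad k=0,1,2 .
\end{equation}
Moreover, $\int_0^\infty YY''\dd y=\omu\obe$ and $1-\oka=(1-2/m)\obe$.
\end{lemma}

\begin{proof}
The identity in \eqref{eq:Y} is the energy integral of \eqref{eq:ode}. It gives $Y\ge1$ and $|Y'|\le\omu$, so the solution is global. It is even by uniqueness, and $Y''>0$ yields the linear lower bound. Hence $Y'(\pm\infty)=\pm\omu$ and $Y''\le C(1+|y|)^{-m-1}$. As $m>1$, the integrals $\oka$ and $\oet$ converge, and $\int_0^\infty YY''\dd y=\omu+\oet=\omu\obe$. The bound \eqref{eq:T} follows from
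\[
T_0(y)=\frac12\int_{-\infty}^y(y-z)\,Y''(z)\dd z ,
\]
where both sides have the same second derivative, and the same value and slope at $0$.

Finally, \eqref{eq:ode} and \eqref{eq:Y} give $(YY'-\omu^2y)'=(1-2/m)YY''$. By \eqref{eq:T} we have $Y=\omu y+1-\oka+O(y^{1-m})$ and $Y'=\omu+O(y^{-m})$ as $y\to\infty$, so $YY'-\omu^2y\to\omu(1-\oka)$. Integration over $(0,\infty)$ proves the last claim.
\end{proof}

\subsection{Comparison by the energy integral}

We compare the two even functions
\[
u(x):=1-R(x),\qquad U(x):=\eps\,Y(x/\mu),
\]
which have value $\eps$ and slope $0$ at $x=0$. Because $\mu^2=\sigma\eps^{m+2}$, we have
\begin{equation}\label{eq:U}
\sigma U''=\frac{2}{m+1}U^{-m-1},\qquad \sigma(U')^2=H(U),\qquad\text{where}\quad H(v):=\omu^2(\eps^{-m}-v^{-m}).
\end{equation}

\begin{theorem}[comparison with the ODE orbit]\label{thm:tip}
For all small $\delta$ we have
\begin{equation}\label{eq:key}
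0\le U(x)-u(x)\le C\eps^m u(x)^2\qquad\text{for }|x|\le\half ,
\end{equation}
as well as $c\eps\le\mu\le C\eps$ and $1/\sigma\le C\eps^m$.
\end{theorem}

\begin{proof}
Let $0\le x\le\frac12$. On this interval $u$ is nondecreasing and $\eps\le u\le1$.

\step{Energy balance} Eliminating $V$ from \eqref{eq:tw} gives
\[
\sigma u''=\frac{2}{m+1}u^{-m-1}-g,\qquad
g(x):=\frac2{m+1}+\Phi'\big(R(x+1)\big)+\Phi'\big(R(x-1)\big),
\]
and $0\le g\le C$ by \eqref{eq:outer}. We multiply by $2u'\ge0$ and integrate from $0$ to obtain
\begin{equation}\label{eq:energy}
0\le H(u)-\sigma(u')^2\le C(u-\eps)\le C\eps^m u\,H(u).
\end{equation}
The last step uses $1-\eps/u\le1-(\eps/u)^m=\omu^{-2}\eps^mH(u)$.

\step{Change of variable} Since $U$ maps $[0,\infty)$ increasingly onto $[\eps,\infty)$, the equation
\[
u(x)=U\big(\theta(x)\big)
\]
defines a continuous nondecreasing function $\theta\ge0$ with $\theta(0)=0$. For small $\eps$ we have $u''(0)>0$. Hence $u(x)>\eps$ for $x>0$, and $\theta$ is continuously differentiable there. By \eqref{eq:U} we have $\sigma(u')^2=H(u)(\theta')^2$, so dividing \eqref{eq:energy} by $H(u)$ yields
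\[
0\le1-(\theta')^2\le C\eps^mu .
\]
Thus $\frac12\le\theta'\le1$ and $0\le1-\theta'\le C\eps^mu\,\theta'$. As $u$ is nondecreasing, integration gives $0\le x-\theta\le C\eps^mu\,\theta$. By \eqref{eq:Y} we have $0\le U'\le\omu\eps/\mu$ on $[0,\infty)$ and $\eps\theta/\mu\le CU(\theta)=Cu$. Therefore
\[
0\le U(x)-U(\theta)\le\frac{\omu\eps}{\mu}(x-\theta)\le C\eps^mu\,\frac{\eps\theta}{\mu}\le C\eps^mu^2,
\]
which is \eqref{eq:key}.

\step{Size of the parameters} From \eqref{eq:outer} and \eqref{eq:key} we get $c\le U(\half)\le C$, while \eqref{eq:Y} gives $c\eps/\mu\le U(\half)\le\eps+C\eps/\mu$. Hence $c\eps\le\mu\le C\eps$, and $1/\sigma=\eps^{m+2}/\mu^2\le C\eps^m$.
\end{proof}

\section{Derivation of the asymptotic formulas}\label{sec:further}

By \eqref{eq:int}, both profiles are averages of the force. It thus suffices to approximate $F$ by a function whose averages are explicit.

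\subsection{Force and tail estimates}

Set $Z(x):=\eps\,T_0(x/\mu)$, so that $Z''=\frac12U''$ is even. From \eqref{eq:T} and $\mu\le C\eps$ we obtain
\begin{equation}\label{eq:Z}
|Z(x)|+|Z'(x)|+|Z''(x)|\le C\eps\mu^{m-1}\le C\eps^m\qquad\text{for }x\le-\half .
\end{equation}
The decay argument in the next proof is that of \cite[Theorem 10]{HM15}, where it is credited to \cite{HR10}.

\begin{lemma}[approximation of the force]\label{lem:force}
The function $E:=F-Z''$ satisfies $\|E\|_\infty\le C\eps^m$. Moreover,
\begin{equation}\label{eq:tail}
R(x+1)\le V(x+\half)\le F(x)\le C\eps^m2^{-x}\qquad\text{for }x\ge\half .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\ge\frac12$. The first two inequalities in \eqref{eq:tail} follow from \eqref{eq:int} and monotonicity. By \eqref{eq:outer} and $1/\sigma\le C\eps^m$ we have $F(x)\le C\eps^mR(x)\le C\eps^m$. Hence $F(x+1)\le C\eps^mR(x+1)\le\frac12F(x)$, which proves \eqref{eq:tail}. Together with \eqref{eq:Z}, this bounds $E$ for $|x|\ge\frac12$.

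For $|x|\le\frac12$, equation \eqref{eq:U} gives $(m+1)\sigma E=u^{-m-1}-U^{-m-1}-1$. By \eqref{eq:key},
\[
0\le u^{-m-1}-U^{-m-1}\le(m+1)\,u^{-m-2}(U-u)\le C(\eps/u)^m\le C,
\]
so $|E|\le C/\sigma\le C\eps^m$.
\end{proof}

Inserting $F=Z''+E$ into \eqref{eq:int}, we arrive at
\begin{align}
V(x)&=Z'(x+\half)-Z'(x-\half)+(AE)(x),\label{eq:V}\\
R(x)&=Z(x+1)-2Z(x)+Z(x-1)+(A^2E)(x).\label{eq:R}
\end{align}
Since $\|(Af)'\|_\infty\le2\|f\|_\infty$, the remainders satisfy
\begin{equation}\label{eq:rem}
\|AE\|_{\mathsf{BC}^1(\Rset)}+\|A^2E\|_{\mathsf{BC}^2(\Rset)}\le C\eps^m .
\end{equation}

\subsection{Tip, transition, and foot scaling}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We claim that
\begin{equation}\label{eq:three}
\begin{aligned}
V&=Z'(\cdot+\half)+O(\eps^m)&&\text{in }\mathsf{BC}^1\big((-\infty,0]\big),\\
R&=Z(\cdot+1)+O(\eps^m)&&\text{in }\mathsf{BC}^2\big((-\infty,-\half]\big),\\
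R&=1-U+O(\eps^m)&&\text{in }\mathsf{BC}^2\big([-\half,\half]\big).
\end{aligned}
\end{equation}
The first two lines are \eqref{eq:V} and \eqref{eq:R} after discarding the terms bounded by \eqref{eq:Z} and \eqref{eq:rem}. In the same way, and since $Z''$ is even, \eqref{eq:R} gives $R''=-U''+O(\eps^m)$ on $[-\frac12,\frac12]$. Two integrations from $0$ yield the third line. Rescaling \eqref{eq:three} and using $\mu\le C\eps$ gives the estimates for $W_\delta$, $T_\delta$, and $S_\delta$, respectively.
\end{proof}

\subsection{Relations between the parameters}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
\step{Speed} The definition of $T_0$ gives $2Z(0)=\eps\oka$ and $Z(1)=Z(-1)+\omu\eps/\mu$. Evaluating \eqref{eq:R} at $x=0$, where $R(0)=1-\eps$, we find
\begin{equation}\label{eq:speed}
\frac{\omu\eps}{\mu}=1+\eps(\oka-1)+O(\eps^m),\qquad\text{that is,}\qquad \frac{\mu}{\hat\mu}=1+O(\eps^m).
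\end{equation}

\step{Normalization} By \eqref{eq:int} and the symmetry of $A$ we have $(1-\delta)^2=\int V\,AF\dd x=\int RF\dd x$. The region $|x|\ge\frac12$ contributes $O(\eps^m)$ by \eqref{eq:tail}. For $|x|\le\frac12$ we write
\[
RF=(1-U)Z''+(U-u)Z''+RE .
\]
The last two terms contribute $O(\eps^m)$, by \eqref{eq:key}, $\|Z''\|_1=\omu\eps/\mu\le C$, and Lemma \ref{lem:force}. Hence
\[
(1-\delta)^2=\frac\eps\mu\int_0^{1/(2\mu)}(1-\eps Y)Y''\dd y+O(\eps^m)
=\frac{\omu\eps}{\mu}\big(1-\eps\obe\big)+O(\eps^m),
\]
because the integral over $y>1/(2\mu)$ is $O(\mu^m+\eps\mu^{m-1})$. Now \eqref{eq:speed} gives the asserted formula for $(1-\delta)^2$. Lemma \ref{lem:ode} shows $1-\oka+\obe=2\gamma$, so $\delta/\eps\to\gamma$, and $\gamma>0$ because $\obe>1$ and $m>1$. The other two limits follow from $\mu/\eps\to\omu$ and $\eps^m\sigma=(\mu/\eps)^2$.
\end{proof}

\subsection{Global approximation}

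\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By evenness, \eqref{eq:three} and \eqref{eq:tail} show that
\begin{equation}\label{eq:global}
|R(x)-\hat R_{\eps,\nu}(x)|+|V(x)-\hat V_{\eps,\nu}(x)|\le C\eps^m2^{-|x|}\qquad\text{for all }x\in\Rset
\end{equation}
holds with $\nu=\mu$. The functions $S_0'$, $T_0'=W_0$, and $yW_0'(y)$ are bounded, so
\[
|\nu\,\partial_\nu\hat R_{\eps,\nu}(x)|+|\nu\,\partial_\nu\hat V_{\eps,\nu}(x)|\le C\eps/\nu\le C
\]
for $\nu$ between $\mu$ and $\hat\mu$. Passing from $\mu$ to $\hat\mu$ therefore changes the approximate profiles by at most $C|\ln(\mu/\hat\mu)|\le C\eps^m$, and only for $|x|<\frac32$. Thus \eqref{eq:global} holds with $\nu=\hat\mu$, which gives all the $\mathsf L^q$ bounds. Finally, $\eps^m|\sigma-\hat\sigma|=\eps^{-2}|\mu^2-\hat\mu^2|=O(\eps^m)$ by \eqref{eq:speed}, and $\eps=O(\delta)$ by part (ii).
\end{proof}

\subsection{On the constants}

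The proof of Theorem \ref{thm:main} is complete, and we close with three remarks. First, the constants that were computed numerically in \cite{HM15} have closed forms. Substituting $p=Y'/\omu$ and using Lemma \ref{lem:ode}, we get
\[
\obe=\int_0^1\frac{\mathrm{d}p}{(1-p^2)^{1/m}}=\frac{\sqrt\pi\;\Gamma(1-\frac1m)}{2\,\Gamma(\frac32-\frac1m)},\qquad
\oka=1-\Big(1-\frac2m\Big)\obe,\qquad \oet=\omu\,(\obe-1).
\]

Second, the scaling laws in \cite[Corollary 13]{HM15} are Taylor expansions of part (ii). For $m>2$, for instance,
\[
\delta=\gamma\,\eps+\frac{\obe^2}{2m^2}\,\eps^2+o(\eps^2),\qquad \gamma=\frac{2\omu-\omu\,\oka+\oet}{2\omu}.
\]
The arXiv version prints this coefficient with $-\oet$ in place of $+\oet$; the sign given here agrees with Lemma 12 of that paper.

Third, the bounds in part (i) extend to all $0<\delta<1$, as they are stated in \cite{HM15}. Indeed, $R(0)\le\|V\|_2$ gives $\eps\ge\delta$. Evaluating $\sigma R=A^2\Phi'(R)$ at $x=\frac12$ and $x=0$, and using monotonicity together with $R\le\Phi'(R)\le\eps^{-m-2}R$, gives $\frac12\le\sigma\le\eps^{-m-2}$. So if $\delta$ stays away from $0$, then so do $\eps$ and $\mu\le1$, and all functions in part (i) are uniformly bounded by \eqref{eq:int}.

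\end{document}
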